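# Thermopower of Multichannel Disordered Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature limit of the thermopower distribution of a long disordered wire with any number $N$ of channels. We assume independent slices and a regularity condition on the disorder, but neither weak nor isotropic scattering. The distribution is a Lorentzian of full width $4\pi^3k_{\rm B}^2T\,w/3e\Delta$, where $T$ is the temperature and $\Delta$ the mean level spacing. Without time-reversal symmetry $w=1$, whatever the disorder and the number of channels. With time-reversal symmetry $w$ exceeds 1 by the mean number of real transmission zeros per energy level. For the isotropic (Dorokhov–Mello–Pereyra–Kumar) wire we calculate this number exactly and obtain $w=(4N^2-1)/3N^2$. Breaking time-reversal symmetry therefore narrows the distribution of a thick isotropic wire by a factor $3/4$.

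## I. Introduction

The thermopower of a phase-coherent conductor measures how fast its conductance varies with the Fermi energy. In the localized regime this variation is governed by the few states that lie close to the Fermi level, so it fluctuates strongly from sample to sample. Van Langen, Silvestrov, and Beenakker [1] found a Lorentzian distribution for a single-channel wire. Bosisio, Fleury, and Pichard [2] confirmed it numerically and showed that its center shifts away from zero near the band edges. Lorentzian laws have since been proved quite generally for sums of poles with residues of one sign [3]. For multichannel wires one knows the distribution of the reflection delay times [4–6] and, for white-noise potentials, the Lyapunov spectrum and the density of states [7]. The multichannel thermopower distribution was posed as an open problem in Ref. [1], and to our knowledge it has not been found.

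Here we solve this problem. The obstacle is that the Thouless formula ties the density of states to the sum of all Lyapunov exponents [8], while the conductance depends on the smallest one. We show that the difference is accounted for by the zeros of the transmission amplitude. Such zeros are known to occur generically at real energies when there is time-reversal symmetry [9]. They then broaden the distribution without changing its shape. Section II establishes this for a general wire, and Sec. III gives the exact broadening for isotropic scattering.

For $T\to0$ the thermopower $S$ follows from the conductance $G$ [10]. As in Ref. [1], we write it in terms of a dimensionless variable $\sigma$,

$$S=-\frac{2\pi^3k_{\rm B}^2T}{3e\Delta}\,\sigma,\qquad \sigma=\frac{\Delta}{2\pi}(\ln G)' .\tag{1.1}$$

A prime denotes $d/dE$ at the Fermi energy $E_{\rm F}$. The Landauer formula reads [11]

$$G=\frac{2e^2}{h}\sum_{n=1}^N\frac1{\cosh^2x_n},\tag{1.2}$$

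where $e^{\pm x_n}$, with $0\le x_1\le\dots\le x_N$, are the singular values of the transfer matrix. In a long wire we thus need the distribution of $x_1'$.

## II. Wire of independent slices

In this section we take the length $L\to\infty$ at fixed $N$. The index $\beta$ is 1 with time-reversal symmetry and 2 without it. We write $C$ for constants and $O_P(1)$ for quantities that stay bounded in probability as $L\to\infty$.

### A. Model

The transfer matrix $M=M_L\cdots M_1$ is a product of independent, identically distributed $2N\times2N$ matrices $M_j(E)$, continuously differentiable in $E$. They are real for $\beta=1$ and complex for $\beta=2$. Current conservation requires

$$M_j^\dagger JM_j=J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{2.1}$$

The unitary matrices with this property form a connected group $K$. One has $M=k_1\,{\rm diag}(e^{x},e^{-x})\,k_2$ with $k_1,k_2\in K$.

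Call a subspace *currentless* if $u^\dagger Jv=0$ for all $u,v$ in it. A *flag* $\psi$ is a nested sequence of currentless subspaces of dimensions $1,\dots,N$. We represent it by an orthonormal $2N\times N$ frame $\Psi$, whose first $m$ columns $\Psi^m$ span the $m$th subspace. The flags form a compact manifold on which the transfer matrices act, and on which $K$ acts transitively. The $K$-invariant distribution is called uniform. The image of a tangent vector $X$ under $M$ is written $M_*X$.

We make three assumptions at $E=E_{\rm F}$. The first two are:

(i) All moments of $\|M_j\|$ and $\|M_j'\|$ are finite.

(ii) The values of $M_j$ generate a Zariski-dense subgroup of ${\rm Sp}(2N,\mathbb R)$ for $\beta=1$, or (up to phase factors) of ${\rm SU}(N,N)$ for $\beta=2$. This excludes additional symmetries.

The theory of random matrix products [12] then provides the following facts. The ratios $x_n/L$ converge almost surely to distinct positive constants. The matrices $M_j$ have a unique stationary distribution $\nu$ on the flags, and the $M_j^\dagger$ have a unique one $\tilde\nu$. Both actions contract on average: there are $\eta\in(0,1]$ and $r<1$ such that

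$$\langle|M_*X|^\eta\rangle\le Cr^L|X|^\eta\tag{2.2}$$

for every tangent vector $X$, and likewise for $M^\dagger$. The third assumption is:

(iii) The distributions $\nu$ and $\tilde\nu$ have Lipschitz densities with respect to the uniform one.

Conditions (ii) and (iii) hold if $M_j$ has a smooth, compactly supported density on the group. They also hold for white-noise disorder of any strength that satisfies the bracket condition of Hörmander's theorem [13]. An example is an $N$-channel Schrödinger operator in which all elements of the potential matrix fluctuate independently.

### B. Reduction to a sum over slices

Extend the sequence of slices to all integers $j$. By contraction, the slices $i\le j$ determine a flag $\psi_j$ with distribution $\nu$. The slices $i>j$ determine an independent flag $\phi_j$ with distribution $\tilde\nu$. These flags are defined at $E_{\rm F}$ and obey $\psi_j=M_j\psi_{j-1}$ and $\phi_{j-1}=M_j^\dagger\phi_j$.

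Let $Z_j$ be the velocity of $M_j(E)\psi_{j-1}$ when $E$ is varied, and define

$$X_j=\sum_{i\le j}(M_j\cdots M_{i+1})_*Z_i=Y_j+Z_j,\qquad Y_j=M_{j*}X_{j-1}.\tag{2.3}$$

The sequence $X_j$ is stationary, and $\langle|X_j|^\eta\rangle<\infty$ by Eq. (2.2). The velocity $X^{(L)}$ of $M(E)\psi_0$ is the sum for $X_L$ restricted to $i\geq1$. Hence $X^{(L)}-X_L\to0$ in probability.

For $m=1,\dots,N$ we introduce

$$D_m(\phi,\psi)=|\det\Phi^{m\dagger}\Psi^m|\le1,\qquad {\cal D}_m(E)=\det\Phi_L^{m\dagger}M(E)\Psi_0^m ,\tag{2.4}$$

and we set $D_0={\cal D}_0=1$. Let $A_m(X,\phi)$ be the derivative of $\ln D_m(\phi,\psi)$ when $\psi$ moves with velocity $X$. It is linear in $X$, and $|A_m|\le C|X|/D_m$.

We also need two derivatives of $\ln{\rm vol}(M_j\Psi^m)$ at $\psi=\psi_{j-1}$, where vol is the volume spanned by the columns. The derivative along $X_{j-1}$ is called $y_j$, and the derivative with respect to $E$ is called $z_j$. The quantities $z_j,Z_j$ have all moments finite, and $y_j,Y_j$ have a finite $\eta$th moment.

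Now use the identity

$$|\det\Phi_j^{m\dagger}M_j\Psi^m|={\rm vol}(M_j\Psi^m)\,D_m(\phi_j,M_j\psi)={\rm vol}(M_j^\dagger\Phi_j^m)\,D_m(\phi_{j-1},\psi).$$

Its logarithmic derivative along $X_{j-1}$ gives

$$A_m(X_{j-1},\phi_{j-1})=y_j+A_m(Y_j,\phi_j).\tag{2.5}$$

The energy derivative of the first equality shows that slice $j$ contributes $z_j+A_m(Z_j,\phi_j)$ to $(\ln|{\cal D}_m|)'$. Summing over $j$ with Eq. (2.5), we obtain

$$(\ln|{\cal D}_m|)'=\Theta^{(m)}_L+A_m(X_L,\phi_L)-A_m(X_0,\phi_0),\qquad\Theta_L^{(m)}=\sum_{j=1}^L(y_j+z_j).\tag{2.6}$$

The two boundary terms are $O_P(1)$ by stationarity.

To relate ${\cal D}_m$ to the $x_n$, let $\hat\psi$ be the wedge product of the columns of $\Psi^m$, and let $V$ be the span of all such vectors. Let $\hat M$ be the $m$th exterior power of $M$, restricted to $V$. Then

$${\cal D}_m=\hat\phi_L^\dagger\hat M\hat\psi_0,\qquad \ln\|\hat M\|=x_N+\dots+x_{N-m+1}.$$

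Because the $x_n$ separate, $\hat M/\|\hat M\|$ differs by a vanishing amount from $\hat u\hat v^\dagger$, where $u$ and $v$ are flags determined by $M$. The flags $\psi_0,\phi_L$ are independent of $M$ and have bounded densities. It follows that $\|\hat M\|/|{\cal D}_m|=O_P(1)$.

The velocities of $M\psi_0$ and $M^\dagger\phi_L$ are $O_P(1)$. This means that there are scalars $\mu,\tilde\mu$ with

$$\hat M'\hat\psi_0=\mu\hat M\hat\psi_0+O_P(\|\hat M\|),\qquad\hat\phi_L^\dagger\hat M'=\tilde\mu\,\hat\phi_L^\dagger\hat M+O_P(\|\hat M\|).\tag{2.7}$$

Contracting with $\hat\phi_L$ and $\hat\psi_0$ gives ${\cal D}_m'/{\cal D}_m=\mu+O_P(1)=\tilde\mu+O_P(1)$. In the first relation we may therefore replace $\mu$ by $\tilde\mu$, which does not depend on $\psi_0$.

Apply this to $\dim V$ independent samples of $\psi_0$. Since $\nu$ has a density, they almost surely form a basis of $V$, and the distribution of this basis does not depend on $L$. Thus $\hat M'=\tilde\mu\hat M+O_P(\|\hat M\|)$ on all of $V$. First-order perturbation theory for the largest singular value now yields

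$$x_N'+\dots+x'_{N-m+1}={\rm Re}\,\tilde\mu+O_P(1)=\Theta_L^{(m)}+O_P(1).\tag{2.8}$$

Since $\langle|\Theta^{(m)}_L|^\eta\rangle\le CL$, each $x_n'$ grows at most as a power of $L$ in probability. The terms $n\ge2$ in Eq. (1.2) have exponentially small relative weight, so they drop out of $(\ln G)'$. We arrive at

$$(\ln G)'=-2\Theta_L+O_P(1),\qquad\Theta_L=\Theta_L^{(N)}-\Theta_L^{(N-1)}.\tag{2.9}$$

### C. Average over one boundary condition

We next average over $\phi\sim\tilde\nu$ at fixed $\psi$ and $X$. For uniform $\phi$, the Gindikin–Karpelevich formula [14] states that

$$\Big\langle\prod_{m=1}^ND_m^{-s_m}\Big\rangle\propto\prod_{n}\frac{\Gamma(\frac{\lambda_n}2)}{\Gamma(\frac{\lambda_n+1}2)}\prod_{l<n}\prod_\pm\frac{\Gamma(\frac{\lambda_n\pm\lambda_l}2)}{\Gamma(\frac{\lambda_n\pm\lambda_l+\beta}2)},\tag{2.10}$$

where $\lambda_n=1+\beta(n-1)-(s_{N-n+1}+\dots+s_N)$. The average is finite provided $s_N<1$ and $s_m<\beta$ for $m<N$. By (iii), it is then also finite for $\phi\sim\tilde\nu$, uniformly in $\psi$.

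We claim that for $m=N$ and $m=N-1$

$$\langle e^{i\epsilon A_m(X,\phi)}\rangle_\phi=1+i\epsilon\,a_m(X)-|\epsilon|\,c_m(X)+O(|\epsilon X|^{5/4}).\tag{2.11}$$

Here $a_m$ is real and linear, $c_m$ is a seminorm, and both are bounded by $C|X|$. All constants are uniform in $\psi$.

For $\beta=2$ and $m=N-1$, the average $\langle D_m^{-5/4}\rangle$ is finite. A Taylor expansion then gives Eq. (2.11) with $c_{N-1}=0$. This is the step at which the two symmetry classes differ.

In the remaining cases, hold all subspaces of $\phi$ fixed except the $m$th. The allowed flags form a circle. On it the $m$th frame vector is $e\cos\theta+\tilde e\sin\theta$, where $\tilde e=Je$ for $m=N$, and $\tilde e$ is the next frame vector for $m=N-1$. The uniform distribution is uniform in $\theta$. By linearity of the determinant,

$$D_m=R\,|\cos(\theta-\theta_0)|,\qquad A_m=\alpha_0+\alpha_1\tan(\theta-\theta_0).\tag{2.12}$$

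The coefficients $\alpha_0,\alpha_1$ are the derivatives of $\ln R$ and $\theta_0$ along $X$. They are linear in $X$ and bounded by $C|X|/R$.

For $\beta=2$ and $m=N$, Eq. (2.12) requires that the complex determinant vanish at a real $\theta$. It does so for the following reason. The $(N+1)$-dimensional span of $\Phi$ and $Je$ meets the currentless $N$-dimensional space orthogonal to $\Psi$. A common vector carries no current, so it lies in the span of $\Phi(\theta)$ for some $\theta$.

We need the moment $\langle R^{-5/4}\rangle$. For uniform $\phi$ and $s<1$,

$$\langle D_m^{-s}\rangle=\langle R^{-s}\rangle\langle|\cos\theta|^{-s}\rangle,\qquad \langle|\cos\theta|^{-s}\rangle\propto\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac{2-s}2)}.$$

The last ratio is the factor in Eq. (2.10) that contains $\lambda_1$ alone (for $m=N$), or $\lambda_2-\lambda_1$ (for $m=N-1$, $\beta=1$). All other factors are analytic for ${\rm Re}\,s<3/2$. The Laplace transform of a positive measure is singular at its abscissa of convergence [15]. Hence $\langle R^{-s}\rangle<\infty$ for $s<3/2$.

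Let $p(\theta)$ be the density of $\tilde\nu$ on the circle, and let $p_*$ be its value at the zero of $D_m$. By (iii), the variable $t=\tan(\theta-\theta_0)$ has weight

$$\frac{p_*}{\pi(1+t^2)}+O\big((1+|t|)^{-3}\big).$$

The first term has Fourier transform $p_*e^{-|\epsilon\alpha_1|}$. The second has a finite moment of order $5/4$. The integral over the circle is therefore its total weight, plus an imaginary term linear in $\epsilon X$, minus $|\epsilon\alpha_1|p_*$, with an error $O(|\epsilon X/R|^{5/4})$. Averaging over the circles proves Eq. (2.11), with

$$c_m(X)=\langle|\alpha_1|p_*\rangle=\pi\big\langle\delta(D_m)\,|\partial_XD_m|\big\rangle_\phi .\tag{2.13}$$

In the last expression $D_m$ is taken with the sign of the cosine in Eq. (2.12).

Finally, we combine the two values of $m$. Equation (2.10) gives

$$\big\langle|e^{i\epsilon A_N}-1|\,|e^{-i\epsilon A_{N-1}}-1|\big\rangle_\phi\le C|\epsilon X|^{3/2}\big\langle(D_ND_{N-1})^{-3/4}\big\rangle_\phi\le C|\epsilon X|^{3/2}.$$

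With $A=A_N-A_{N-1}$, $a=a_N-a_{N-1}$ and $c=c_N+c_{N-1}$, we conclude that

$$u_\epsilon(X)\equiv\langle e^{i\epsilon A(X,\phi)}\rangle_\phi=1+i\epsilon\,a(X)-|\epsilon|\,c(X)+O(|\epsilon X|^{5/4}).\tag{2.14}$$

The finiteness of $\langle D_m^{-s}\rangle$ also gives, for every $0<s<1$,

$$|u_\epsilon(Y+Z)-u_\epsilon(Y)|\le C_s|\epsilon Z|^s.\tag{2.15}$$

### D. Limit distribution

The terms of $\Theta_L$ are dependent and heavy-tailed. We handle them with a correction factor, an idea used by Guivarc'h and Le Page [16] for affine recursions. In this subsection $y_j$ and $z_j$ stand for the differences between their values at $m=N$ and $m=N-1$. Define

$$\chi_j=\langle e^{i\epsilon\Theta_j}u_\epsilon(X_j)\rangle .$$

The flag $\phi_j$ is independent of the slices $i\le j$. Equation (2.5) therefore implies $\chi_{j-1}=\langle e^{i\epsilon(\Theta_{j-1}+y_j)}u_\epsilon(Y_j)\rangle$, and we have the exact recursion

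$$\chi_j-\chi_{j-1}=\langle e^{i\epsilon\Theta_{j-1}}d_j\rangle,\qquad d_j=e^{i\epsilon y_j}\big[e^{i\epsilon z_j}u_\epsilon(Y_j+Z_j)-u_\epsilon(Y_j)\big].\tag{2.16}$$

Introduce the stationary ergodic sequences

$$\mathsf a_j=z_j+a(Z_j),\qquad\mathsf c_j=c(Y_j+Z_j)-c(Y_j).$$

Both are bounded by $C(|z_j|+|Z_j|)$, so they have all moments. We claim that

$$\big\langle\,\big|d_j-i\epsilon\,\mathsf a_j+|\epsilon|\,\mathsf c_j\big|\,\big\rangle=o(\epsilon).\tag{2.17}$$

To see this, put $\Omega=|y_j|+|z_j|+|Y_j|+|Z_j|$. When $\Omega\le|\epsilon|^{-1/10}$, Eq. (2.14) bounds the integrand by $C|\epsilon|^{9/8}$. The complementary event has probability $O(|\epsilon|^{\eta/10})$. By Eq. (2.15) and the Cauchy–Schwarz inequality, it contributes $O(|\epsilon|^{s+\eta/20})$. Choosing $s>1-\eta/20$ proves the claim.

Now set $\epsilon=k/L$. Uniformly in $j\le L$,

$$\chi_j=1+\frac1L\sum_{l=1}^j\big\langle e^{i\epsilon\Theta_{l-1}}(ik\,\mathsf a_l-|k|\,\mathsf c_l)\big\rangle+o(1).\tag{2.18}$$

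Cut the sum into blocks of fixed length. Within a block the phase $\epsilon\Theta_l$ changes by an amount that vanishes in probability, uniformly in the position of the block. By the ergodic theorem, the block averages of $\mathsf a_l,\mathsf c_l$ tend in mean to $\bar a=\langle\mathsf a_1\rangle$ and $\bar c=\langle\mathsf c_1\rangle$ as the block length increases. We may thus replace $\mathsf a_l,\mathsf c_l$ by $\bar a,\bar c$ in Eq. (2.18).

Moreover $\langle e^{i\epsilon\Theta_l}\rangle=\chi_l+o(1)$ uniformly, because $u_\epsilon(X_l)\to1$ in probability. Equation (2.18) becomes

$$\chi_j=1+(ik\bar a-|k|\bar c)\,\frac1L\sum_{l<j}\chi_l+o(1),$$

and Gronwall's inequality gives

$$\lim_{L\to\infty}\langle e^{ik\Theta_L/L}\rangle=e^{ik\bar a-|k|\bar c}.\tag{2.19}$$

### E. Levels and zeros

It remains to identify $\bar c=\bar c_N+\bar c_{N-1}$, where $\bar c_m=\langle c_m(X_1)-c_m(Y_1)\rangle$. Exponentiate Eq. (2.5), average over $M_j$ and $\phi_j$, and compare the terms of order $|\epsilon|$ using Eq. (2.11). The result is

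$$\langle c_m(Y_j)\rangle_{M_j}=c_m(X_{j-1}).\tag{2.20}$$

The same identity holds for any tangent vector in place of $X_{j-1}$. It follows that

$$\langle c_m(X^{(L)})\rangle-\langle c_m(X^{(L-1)})\rangle=\langle c_m(X^{(L)})-c_m(X^{(L)}-Z_L)\rangle\to\bar c_m$$

by dominated convergence. According to Eq. (2.13), $\langle c_m(X^{(L)})\rangle/\pi$ is the Kac–Rice density of real zeros of ${\cal D}_m(E)$ at $E_{\rm F}$. So $\bar c_m/\pi$ is this density per unit length.

The zeros of ${\cal D}_N$ are the energy levels of the wire when it is closed by the currentless boundary conditions that $\psi_0$ and $\phi_L$ define. Thus $\rho=\bar c_N/\pi$ is the density of states per unit length. We suppose that $\rho>0$, so that $\Delta=1/\rho L$.

By Cramer's rule, ${\cal D}_{N-1}/{\cal D}_N$ is an element of $(\Phi_L^\dagger M\Psi_0)^{-1}$, the end-to-end Green function of the closed wire. Thus $\rho_0=\bar c_{N-1}/\pi$ is the density of real transmission zeros per unit length.

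Equations (1.1), (2.9) and (2.19) now show that $\sigma$ converges in distribution to a Lorentzian,

$$\boxed{P(\sigma)=\frac{w/\pi}{w^2+(\sigma-\sigma_0)^2},\qquad w=\begin{cases}1+\rho_0/\rho&\text{for }\beta=1,\\ 1&\text{for }\beta=2,\end{cases}}\tag{2.21}$$

with center $\sigma_0=-\bar a/\pi\rho$. The full width of $P(S)$ at half maximum is $4\pi^3k_{\rm B}^2Tw/3e\Delta$. For $N=1$ there are no zeros, and we recover Refs. [1,2]. For $\beta=2$ the width in units of $1/\Delta$ depends neither on $N$ nor on any property of the disorder.

## III. Isotropic wire

We now calculate $w$ for $\beta=1$ and $N\ge2$ when all channels are statistically equivalent. We measure $E$ from $E_{\rm F}$, take the localization length as the unit of length, and set $\hbar v_{\rm F}=1$. The transfer matrix obeys the Stratonovich equation

$$dM=(EJ\,dx+d\mathsf P)\circ M,\qquad\mathsf P=\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf B&-\mathsf A\end{pmatrix}.\tag{3.1}$$

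Here $\mathsf A$ and $\mathsf B$ are independent real symmetric Brownian motions, each with covariance $d\mathsf A_{ij}\,d\mathsf A_{kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,dx$. This is the model of Dorokhov and of Mello, Pereyra, and Kumar [11,17], with the energy dependence used in Refs. [4,6].

Slices of unit length satisfy (i)–(iii). The noise is invariant under conjugation by $K$, so $\nu$ and $\tilde\nu$ are uniform. Conjugation by ${\rm diag}(1,-1)$ reverses the sign of $E$ without changing the distribution of the noise. Hence $\sigma_0=0$.

### A. Moving frame

Let $F$ be the subspace of the flag that has dimension $n=N-1$. Decompose $\mathbb R^{2N}=F\oplus H\oplus JF$ orthogonally, with $H$ two-dimensional. In an adapted basis the noise is

$$d\mathsf P=\begin{pmatrix}d\mathsf A&d\mathsf C^{T}&d\mathsf B\\d\mathsf C&d\mathsf H&d\tilde{\mathsf C}\\d\mathsf B&d\tilde{\mathsf C}^{T}&-d\mathsf A\end{pmatrix},\qquad \mathsf H=\begin{pmatrix}B_1&B_2\\B_2&-B_1\end{pmatrix}.\tag{3.2}$$

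From here on $\mathsf A,\mathsf B$ denote the $n\times n$ blocks, and $B_1,B_2$ are standard Brownian motions. The $2\times n$ matrix $d\mathsf C$ has independent elements of variance $dx/2$. The matrix $\tilde{\mathsf C}$ is $\mathsf C$ with its rows interchanged and the sign of one row reversed.

Write $M(x)k(0)=k(x){\cal R}(x)$, with $k\in K$ and ${\cal R}$ block upper triangular. By $K$-invariance, the Itô noise in the moving frame $k(x)$ again has the form (3.2). Let $d\Upsilon$ be its part above the block diagonal. The choice $k^T\!\circ dk=d\Upsilon^T-d\Upsilon$ removes the part below the diagonal and leaves

$$\circ\,d{\cal R}\,{\cal R}^{-1}={\rm diag}(d\mathsf A,d\mathsf H,-d\mathsf A)+2\,d\Upsilon+[d\Upsilon,d\Upsilon^T].$$

The commutator is the Itô–Stratonovich correction for the motion of the frame. It equals ${\rm diag}(\kappa,0,-\kappa)\,dx$, with $\kappa=(n+3)/2$.

The matrix ${\cal X}=k^TM'M^{-1}k$ satisfies $d{\cal X}=J\,dx+[\circ\,d{\cal R}\,{\cal R}^{-1},{\cal X}]$. The velocity of $F$ consists of two of its blocks: the symmetric $n\times n$ matrix $Q={\cal X}_{JF,F}$ and the $2\times n$ matrix $W={\cal X}_{H,F}$. With $dg=d\mathsf A+\kappa\,dx$, they obey the closed equations

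$$dQ=dx-dg\circ Q-Q\circ dg,\qquad dW=d\mathsf H\circ W-W\circ dg+2\,d\tilde{\mathsf C}\circ Q.\tag{3.3}$$

We shall use the solutions of $de=d\mathsf H\circ e$ and $df=-dg\circ f$ that start from unit vectors $e\in\mathbb R^2$ and $f\in\mathbb R^n$. Since $d\mathsf H^2=2\,dx$ and $d\mathsf A^2=\frac12(n+1)\,dx$, Itô's formula gives

$$|e(x)|=e^{B(x)+x},\qquad|f(x)|=e^{\tilde B(x)-2x},\tag{3.4}$$

with independent standard Brownian motions $B$ and $\tilde B$. The homogeneous solutions of Eq. (3.3) therefore decay exponentially, and the stationary distribution is unique.

For the $N$-dimensional subspace of the flag, the space $H$ is absent. Its velocity $Q_N$ is proportional to the time-delay matrix and is positive definite. It obeys the first equation in (3.3) with $n\to N$ and $\kappa\to(N+1)/2$.

### B. Stationary distribution

In the variables $\Lambda=Q^{-1}$ and $U=WQ^{-1}$, Eq. (3.3) reads

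$$d\Lambda=-\Lambda^2dx+dg\circ\Lambda+\Lambda\circ dg,\qquad dU=d\mathsf H\circ U+U\circ dg+2\,d\tilde{\mathsf C}-U\Lambda\,dx.\tag{3.5}$$

Although these equations are coupled, $\Lambda$ and $U$ are independent in the stationary state.

To prove this, associate with each symmetric matrix $E_a$ the vector fields ${\cal T}_{E_a}:\Lambda\mapsto E_a\Lambda+\Lambda E_a$ and ${\cal V}_{E_a}:U\mapsto UE_a$. With $E_a$ running over an orthonormal basis, the generator of Eq. (3.5) is

$${\cal L}=\tfrac12\sum_a({\cal T}_{E_a}+{\cal V}_{E_a})^2+\kappa({\cal T}_1+{\cal V}_1)-\tfrac12{\cal T}_\Lambda-{\cal V}_\Lambda+{\cal L}_0 .$$

The operator ${\cal L}_0$ comes from $\mathsf H$ and $\tilde{\mathsf C}$ and involves only $U$. Average over the Wishart density

$$P(\Lambda)\propto(\det\Lambda)^{\kappa-(n+1)/2}e^{-{\rm tr}\,\Lambda/2}.\tag{3.6}$$

For a smooth test function $\varphi$ of compact support, integration by parts gives $\langle{\cal T}_{E_a}\varphi\rangle=\langle{\rm tr}[E_a(\Lambda-2\kappa)]\,\varphi\rangle$. Thus $\frac12\sum_a{\cal T}_{E_a}^2$ may be replaced by $\frac12{\cal T}_\Lambda-\kappa{\cal T}_1$, which cancels the drift of $\Lambda$. The mixed term $\sum_a{\cal T}_{E_a}{\cal V}_{E_a}$ may be replaced by ${\cal V}_\Lambda-2\kappa{\cal V}_1$, which cancels the coupling $-{\cal V}_\Lambda$. What remains is the generator of

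$$dU=d\mathsf H\circ U+U\circ(d\mathsf A-\kappa\,dx)+2\,d\tilde{\mathsf C}.\tag{3.7}$$

Hence $\langle{\cal L}\varphi\rangle=0$ in the product of Eq. (3.6) and the stationary distribution of Eq. (3.7). The process does not explode, because $Q$ stays positive definite. By Echeverría's criterion [18], this product is the stationary distribution. The marginal (3.6) is known from Refs. [4–6].

Reversing the direction of $x$, we can write the stationary solution of Eq. (3.7) in distribution as

$$U=2\int_0^\infty{\cal H}\,d\tilde{\mathsf C}\,{\cal A},\qquad d{\cal H}={\cal H}\circ d\mathsf H,\quad d{\cal A}=(d\mathsf A-\kappa\,dx)\circ{\cal A},$$

with ${\cal H}(0)$ and ${\cal A}(0)$ equal to unit matrices. This distribution is invariant under rotations from the left and from the right.

Given $\mathsf H$ and $\mathsf A$, the element $U_{11}$ is Gaussian. By Eq. (3.4), its variance is distributed as $\int_0^\infty e^{2B(t)-t}dt$. Dufresne's identity [19] states that $\int_0^\infty e^{2B(t)-qt}dt$ is the inverse of a $\chi^2$ variable with $q$ degrees of freedom. So $U_{11}$ is a ratio of two independent standard Gaussians, and

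$$\langle|U_{11}|^p\rangle=\frac1{\cos(\pi p/2)},\qquad0<p<1.\tag{3.8}$$

We also need the first column of $Q$, which we write as $Q_{11}(1,\tau)$. For the distribution (3.6), $1/Q_{11}$ is $\chi^2$ with $2\kappa-n+1=4$ degrees of freedom. It is independent of $\tau\in\mathbb R^{n-1}$, which has density $\propto(1+|\tau|^2)^{-(n+4)/2}$ [20]. Therefore, for any unit vector $f$,

$$\langle|Qf|\rangle=\langle Q_{11}\rangle\big\langle(1+|\tau|^2)^{1/2}\big\rangle=\frac{\Gamma(\frac n2+2)}{2\,\Gamma(\frac52)\,\Gamma(\frac{n+3}2)}.\tag{3.9}$$

For $Q_N$ the inverse diagonal elements are $\chi^2$ with 2 degrees of freedom. Thus $\langle\|Q\|^{3/2}\rangle$ and $\langle({\rm tr}\,Q_N)^{3/4}\rangle$ are both finite.

Let $s_1\ge s_2$ denote the singular values of a $2\times n$ matrix, with $s_2=0$ if $n=1$. Choose the basis $(e,Je)$ of $H$ with $e$ in the $N$th subspace of the flag. The second row of $W$ is then the off-diagonal block of the positive matrix $Q_N$, whose upper left block is $Q$. Consequently $s_2(W)^2\le\|Q\|\,{\rm tr}\,Q_N$, and Hölder's inequality gives

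$$\langle s_2(W)\rangle<\infty,\qquad\langle s_2(U)\rangle<\infty.\tag{3.10}$$

The second statement follows from the first, because $s_2(W)\ge s_2(U)/\|\Lambda\|$ and $U$ is independent of $\Lambda$.

### C. Width of the distribution

Suppose that $X$ rotates one frame vector out of the $m$th subspace at unit angular velocity. Then $A_m$ is the tangent of a uniform angle, so $c_m(X)=1$. This fixes the normalization of both seminorms.

We start with the levels. At a zero of $D_N$ there is a unit vector $f$ such that $\Psi f$ is orthogonal to $\Phi$, and the derivative of $D_N$ is proportional to $f^TQ_Nf$. By Eq. (2.13) and rotational invariance, $c_N$ is a multiple of the spherical average of $|f^TQ_Nf|$. For positive $Q_N$ this means $c_N={\rm tr}\,Q_N$. In Itô form, Eq. (3.3) gives ${\rm tr}\,Q$ the drift $n+(n+1-2\kappa)\,{\rm tr}\,Q$. For $Q_N$ the drift is simply $N$. Hence

$$\bar c_N=N,\qquad\rho=N/\pi,\tag{3.11}$$

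as in a clean wire.

For the zeros, write $c$ for $c_{N-1}$. Split the stationary velocity $X_0$ into two parts. The first has $Q=0$ and the best rank-one approximation of $W$. The second is the remainder, of size $O(\zeta)$ with $\zeta=\|Q\|+s_2(W)$. We have $\langle\zeta\rangle<\infty$ by Eq. (3.10).

On the first part, $c$ equals $s_1(W)$. By Eq. (3.4), transport through one slice multiplies this value by $e^{B(1)+\tilde B(1)-1}$, a factor whose $p$th moment is $e^{p^2-p}$. Since $c^p$ is subadditive for $0<p<1$, the difference

$$\delta_p=\langle c(Y_1)^p\rangle_{M_1}-e^{p^2-p}\,c(X_0)^p$$

is bounded by $C(1+\zeta)$. It tends to zero as $p\uparrow1$, by Eq. (2.20).

We now argue as in Goldie's implicit renewal theory [21]. Dominated convergence and stationarity give

$$\bar c_{N-1}=\lim_{p\uparrow1}\big\langle c(X_1)^p-c(Y_1)^p\big\rangle=\lim_{p\uparrow1}\big[(1-e^{p^2-p})\langle c(X_0)^p\rangle-\langle\delta_p\rangle\big]=\lim_{p\uparrow1}\,(1-p)\langle s_1(W)^p\rangle.\tag{3.12}$$

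All moments here are finite, by Eq. (3.8) and $W=UQ$.

To evaluate the limit, write $U=s_1(U)\,ef^T+O(s_2(U))$. The unit vectors $e\in\mathbb R^2$ and $f\in\mathbb R^n$ are uniformly distributed and independent of each other, of $s_1(U)$, and of $Q$. By Eq. (3.10), up to terms that stay bounded as $p\uparrow1$,

$$\langle s_1(W)^p\rangle\simeq\langle s_1(U)^p\rangle\langle|Qf|^p\rangle,\qquad\langle|U_{11}|^p\rangle\simeq\langle s_1(U)^p\rangle\langle|e_1|^p\rangle\langle|f_1|^p\rangle .$$

Equation (3.8) gives $(1-p)\langle|U_{11}|^p\rangle\to2/\pi$. The spherical averages are

$$\langle|e_1|\rangle=\frac2\pi,\qquad\langle|f_1|\rangle=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}.$$

Together with Eq. (3.9), these yield

$$\bar c_{N-1}=\frac{\langle|Qf|\rangle}{\langle|f_1|\rangle}=\frac{n(n+2)}{3(n+1)}=\frac{N^2-1}{3N}.\tag{3.13}$$

Dividing by Eq. (3.11) gives $\rho_0/\rho=\frac13(1-N^{-2})$. The thermopower distribution of the time-reversal-symmetric isotropic wire is therefore

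$$\boxed{P(\sigma)=\frac{w/\pi}{w^2+\sigma^2},\qquad w=\frac{4N^2-1}{3N^2}.}\tag{3.14}$$

The half-width is $1$ for one channel, $5/4$ for two and $35/27$ for three. It tends to $4/3$ for a thick wire.

## IV. Conclusion

The Lorentzian found in Ref. [1] for one channel holds for any number of channels, under conditions (i)–(iii). In particular the limit distribution has the $S^{-2}$ tail anticipated there. Its width counts the energy levels together with the real transmission zeros.

Without time-reversal symmetry the zeros do not contribute, and the width is universal. This holds for arbitrarily weak symmetry breaking that satisfies our conditions, provided the limit $L\to\infty$ is taken first. With time-reversal symmetry the zeros add up to one third to the width of an isotropic wire.

Several questions remain open. We have no closed expression for $\rho_0/\rho$ when $\beta=1$ and the scattering is anisotropic. We have not verified condition (iii) for a lattice strip with on-site disorder only. Spin-orbit scattering, finite temperatures, and the crossover between the two widths in a weak magnetic field at finite $L$ are not treated here.
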